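\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,latexsym,a4}
\renewcommand{\theenumi}{\roman{enumi}}
\newtheorem{De}{Definition}[section]
\newtheorem{Th}[De]{Theorem}
\newtheorem{Prop}[De]{Proposition}
\newtheorem{Le}[De]{Lemma}
\newtheorem{Co}[De]{Corollary}
\newcommand{\pf}{\noindent{\it Proof}. }
\newcommand{\fin}{\hfill$\Box$\par\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{{\cal T}}
\newcommand{\one}{{\bf 1}}
\newcommand{\op}{{\rm op}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\GW}{GW}

\title{\sc The Cartan determinant of self-dual algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
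\maketitle

\begin{quote}
{\sc Abstract.} We prove the Cartan determinant conjecture, in characteristic
different from two, for split algebras which are derived equivalent to their
opposite. For a basic algebra with an involution we also determine the
signature of the Cartan form modulo eight, and exactly over an ordered field.

\medskip
\noindent 2020 Mathematics Subject Classification: 16E10, 16E20, 16E40, 16G10, 19D55

\noindent Keywords and Phrases: Cartan determinant, global dimension, duality,
comparison functor
\end{quote}

\section{Introduction}

Let $k$ be a field and let $A$ be a finite dimensional $k$-algebra. We assume
that $A$ is \emph{split}, that is, every simple module has endomorphism ring
$k$. This is automatic when $k$ is algebraically closed. Up to Morita
equivalence $A$ is basic, and then
$$A=E\oplus J\ ,\qquad E=ke_1\times\dots\times ke_n\ ,$$
where $J$ is the radical and the $e_i$ are orthogonal idempotents. The
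\emph{Cartan matrix} $C$ of $A$ has entries
$$C_{ij}=\dim e_iAe_j\ .$$
We fix this notation once and for all.

Eilenberg \cite{E} proved in 1954 that $\det C=\pm1$ when $A$ has finite global
dimension. The \emph{Cartan determinant conjecture} says that the value $-1$
does not occur. It is known in global dimension two \cite{Z}, for positively
graded algebras \cite{W}, for left serial algebras \cite{BFVZ}, for Cartan
filtered algebras, among them those with $J^3=0$ \cite{FZ}, and for
quasi-hereditary algebras \cite{BF}. These proofs use either a grading or a
filtration, or an induction on the number of simple modules. Recollements give
the general form of that induction \cite{QH}. Counterexamples to several
neighbouring conjectures have recently been announced \cite{OA1,OA2}, but they
have infinite global dimension and do not bear on this one.

We settle the conjecture for self-dual algebras, away from characteristic two.
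The closest earlier result is due to K\"onig and Xi \cite{KX}: a cellular
algebra of finite global dimension is quasi-hereditary, so that $\det C=1$. A
cellular algebra comes with an involution and with a chain of cell ideals. We
show that, for the determinant, the chain of ideals is not needed, and that the
involution can be replaced by any derived equivalence between $A$ and
$A^{\op}$. Here an \emph{involution} is a $k$-linear anti-automorphism whose
square is the identity, and derived equivalences are $k$-linear.

\medskip
\noindent\textsc{Theorem.} {\it Let $A$ be a split finite dimensional algebra of
finite global dimension over a field $k$ of characteristic different from two.
\begin{enumerate}
\item There is a sign $\delta(A)=\pm1$, invariant under derived equivalences,
such that
$$\det C=\delta(A)\,\delta(A^{\op})\ .$$
In particular, $\det C=1$ if $A$ is derived equivalent to $A^{\op}$.
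\item If $A$ is basic and has an involution fixing each $e_i$, then the number
of negative eigenvalues of the symmetric matrix $C$ is divisible by four.
\item If, in addition, the field $k$ can be ordered, then $C$ is positive
definite.
\end{enumerate}}

\noindent These are Theorems \ref{main}, \ref{eight} and \ref{real}. The last
two also treat involutions which permute the $e_i$. We do not prove the
conjecture for all algebras. For split algebras in characteristic different
from two it would follow if $\delta$ were always $1$, and we do not know whether
this is so.

\medskip
The proof has a loose analogue in work of Franjou and Pirashvili \cite{FP}. They
consider \emph{comparison functors} between two abelian categories glued from
the same pieces. Such a functor need not be an equivalence, and they detect the
failure by a secondary homological invariant. They then apply this to the
comparison with a standard model which an exact retraction provides. We use
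their term ``comparison functor'', though not their theorem. Our pieces are the simple modules, our
standard model is $E$, and the exact retraction is the restriction from $A$ to
$E$. A comparison functor is now a functor which is bijective on Grothendieck
groups. It identifies the two Hochschild complexes in the $K$-theory of $k$ in
two ways, and the ratio is a scalar which is $1$ for an equivalence. The Cartan
determinant measures how this scalar changes under transposition.

The tools are known. The additive invariants of $A$ were computed by Keller
\cite{Ke}, and the formalism of dimensions is from \cite{TV,HSS}. The count in
Section \ref{inv} is modelled on the Klein bottle relation of unoriented
topological field theory \cite{TT}. Section \ref{ordered} is modelled on the
theorem of Levine and Raksit \cite{LR}, which expresses the motivic Euler
characteristic of a variety by a quadratic form on Hodge cohomology.

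\section{Examples}\label{ex}

\subsection{A comparison functor}\label{ex1}
Consider diagrams of vector spaces $H:V_1\to V_2$, $P:V_2\to V_1$ with $PH=0$,
as in \cite[2.2]{FP}. They are the modules over an algebra $A$ of global
dimension two, with basis $e_1,e_2,H,P,HP$ and with
$$C=\begin{pmatrix}1&1\\1&2\end{pmatrix}.$$
Exchanging $H$ and $P$ defines an involution. Induction from $E$ to $A$ is
bijective on Grothendieck groups. It is not a derived equivalence, and its
composite with the restriction to $E$ has matrix $C$.

\subsection{An involution alone gives no constraint}
Let $M$ be a symmetric matrix of non-negative integers with positive diagonal.
It is the Cartan matrix of an algebra with $J^2=0$, and reversing the arrows of
the quiver gives an involution fixing the vertices. Take for instance
$$M=\begin{pmatrix}2&3\\3&4\end{pmatrix},\qquad \det M=-1\ .$$
By our theorem, in characteristic different from two, a split algebra with
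Cartan matrix $M$ and with such an involution has infinite global dimension. The
same holds for the block sum $M\oplus M$, although its determinant is $1$.

\section{Algebras with involution}\label{inv}

From now on the characteristic of $k$ is not two, and $A$ is basic, split and of
finite global dimension. This section is elementary. Besides Eilenberg's
theorem, it uses three known facts.
\begin{enumerate}
\item The inclusion of $E$ induces an isomorphism $E\cong A/[A,A]=\HH_0(A)$,
and $\HH_m(A)=0$ for $m>0$ \cite{Ke}. We recall the proof in Proposition
\ref{additive}.
\item If $A$ has an involution, then $E$ can be chosen stable under it
\cite{Ta}.
\item Let $S$ be a symmetric integral matrix of determinant $\pm1$, and let $v$
be an integral vector such that $(Sv)_i\equiv S_{ii}$ modulo $2$ for all $i$.
Then $v^{t}Sv$ is congruent to the signature of $S$ modulo $8$. This is van der
Blij's lemma \cite[II.5]{MH}.
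\end{enumerate}

Let $a\mapsto a^*$ be an involution of $A$. By (ii) we may assume that
$e_i^*=e_{\pi i}$ for a permutation $\pi$ with $\pi^2=1$. Let $f$ be the number
of fixed points of $\pi$. The involution maps $e_iAe_j$ onto
$e_{\pi j}Ae_{\pi i}$. Therefore the matrix $S$ with entries
\begin{equation}\label{S}
S_{ij}=\dim e_{\pi i}Ae_j
\end{equation}
is symmetric. We call it the \emph{Cartan form}. It equals $C$ when $\pi=1$.

For a finite dimensional vector space $V$ with an operator of square one, let
$t(V)\in\Z$ be the multiplicity of the eigenvalue $1$ minus that of $-1$. This
integer is additive on exact sequences, multiplicative on tensor products, and
congruent to $\dim V$ modulo $2$. It is zero on a sum of two spaces which are
exchanged, and it is $\dim U$ on $U\otimes U$ with the flip.

A \emph{$*$-bimodule} is a bimodule $M$ with a linear operator $x\mapsto x^*$ of
square one such that $(axb)^*=b^*x^*a^*$.

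\begin{Le}\label{resolution}
The $*$-bimodule $A$ has a finite resolution by $*$-bimodules
$$P_m=A\otimes_EW_m\otimes_EA\ ,\qquad
(a\otimes x\otimes b)^*=b^*\otimes x^*\otimes a^*\ ,$$
where each $W_m$ is a finite dimensional $*$-bimodule over $E$.
\end{Le}
\pf Let $M$ be a finite dimensional $*$-bimodule. Choose an $E$-bilinear
projection of $M$ onto $JM+MJ$, and average it with its conjugate under $*$. The
kernel $W$ of the result is stable under $*$. The map
$A\otimes_EW\otimes_EA\to M$ is a projective cover and commutes with $*$.
Starting with $M=A$ and passing to kernels, we obtain a minimal bimodule
resolution. By minimality $W_m\cong\Tor^A_m(E,E)$, which is zero for large $m$.
\fin

Define two integral vectors by
$$w_i=t(e_iAe_{\pi i})\ ,\qquad v_i=\sum_m(-1)^m\,t(e_iW_me_{\pi i})\ .$$

\begin{Prop}\label{count}
One has $w=Cv$ and $\sum_iv_iw_{\pi i}=f$.
\end{Prop}
\pf The complex $e_lP_\bullet e_{\pi l}$ resolves $e_lAe_{\pi l}$, and
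$$e_lP_me_{\pi l}=\bigoplus_{i,j}\ e_lAe_i\otimes e_iW_me_j\otimes
e_jAe_{\pi l}\ .$$
The operator $*$ sends the summand $(i,j)$ to the summand $(\pi j,\pi i)$. Thus
only the summands with $j=\pi i$ contribute to $t$. In such a summand, identify
the third factor with the first by means of $*$. The operator becomes the tensor
product of the flip and of the operator on $e_iW_me_{\pi i}$. Taking the
alternating sum over $m$ gives $w_l=\sum_iC_{li}v_i$.

Hochschild homology is computed by the complex with terms
$$P_m\otimes_{A\otimes A^{\op}}A=\bigoplus_{i,j}\ e_iW_me_j\otimes e_jAe_i\ .$$
The rule $x\otimes c\mapsto x^*\otimes c^*$ respects the relations
$axb\otimes c=x\otimes bca$, so it defines a chain map of square one. Again only
the summands with $j=\pi i$ contribute, and the alternating sum of the integers
$t$ is $\sum_iv_iw_{\pi i}$. The homology is $E$, placed in degree zero, and the
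operator permutes the $e_i$ by $\pi$. Hence this sum is $f$. \fin

\begin{Th}\label{eight}
The signature of the Cartan form is congruent to $f$ modulo $8$, and $\det C=1$.
If $\pi=1$, the number of negative eigenvalues of $C$ is divisible by four.
\end{Th}
\pf By Proposition \ref{count},
$$(Sv)_i=w_{\pi i}\equiv\dim e_{\pi i}Ae_i=S_{ii}\pmod 2\ ,\qquad v^tSv=f\ .$$
Van der Blij's lemma gives the first assertion. If $S$ has $\nu$ negative
eigenvalues, then $n-2\nu\equiv f$ modulo $8$, so that $\nu\equiv(n-f)/2$ modulo
$4$. This gives the last assertion. Since $\pi$ is a product of $(n-f)/2$
transpositions, $\det S=(-1)^\nu$ is the sign of $\pi$. By (\ref{S}), $\det S$
is also the product of this sign with $\det C$. \fin

In Example \ref{ex1} one has $w=(1,2)$. The space $W_2$ is spanned by the
relation $PH$, on which $*$ acts by $-1$. So $v=(0,1)$, and
$v_1w_1+v_2w_2=2$, as predicted.

\section{General properties of dimensions}\label{general}

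A derived equivalence between $A$ and $A^{\op}$ need not have finite order, nor
act on a resolution. To treat it we replace the integers $t$ by classes in
$K_1(k)=k^\times$. This section collects the standard facts we need. Paths in a
space are composed from right to left, and are considered up to homotopy with
fixed ends.

\subsection{First properties}\label{first}
Consider a symmetric monoidal $\infty$-category, and write $\End(\one)$ for the
space of endomorphisms of its unit. The \emph{dimension} $\Dim X$ of a
dualizable object $X$ is the point of $\End(\one)$ given by the composite
$$\one\longrightarrow X\otimes X^\vee\longrightarrow\one$$
of the coevaluation and the evaluation. It has the following properties, see
\cite[\S2]{TV} and \cite[\S2]{HSS}.
\begin{enumerate}
\item The dimension is a map from the space of dualizable objects to
$\End(\one)$. Thus an equivalence $h:X\to Y$ gives a path $\Dim h$ from $\Dim X$
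to $\Dim Y$. This path depends only on the homotopy class of $h$, and is
compatible with composition.
\item Exchanging the two factors in the evaluation and the coevaluation gives a
path $\rho_X$ from $\Dim X$ to $\Dim X^\vee$, natural in $X$. Thus, for an
equivalence $h:X\to Y$ with transpose $h^t:Y^\vee\to X^\vee$,
\begin{equation}\label{rho}
\Dim(h^t)\circ\rho_Y\circ\Dim(h)=\rho_X\ .
\end{equation}
\item Both $\Dim$ and $\rho$ are natural with respect to symmetric monoidal
functors, and to monoidal equivalences between such functors.
\end{enumerate}

\subsection{Hochschild homology}\label{hoch}
Small dg categories over $k$, localized at Morita equivalences, form a symmetric
monoidal $\infty$-category. Let $\T$ be its full subcategory on the categories
$\Perf A$ of perfect complexes of right modules, for $A$ finite dimensional,
split and of finite global dimension. This class of algebras is closed under
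tensor products and opposites. The morphisms $\Perf A\to\Perf B$ are given by
the perfect complexes of $A$-$B$-bimodules \cite{To}, and each of them has a
right adjoint in $\T$. In particular, $\End(\one)$ is the space of perfect
complexes over $k$ and quasi-isomorphisms. Derived equivalent algebras give
equivalent objects of $\T$ \cite{R}.

The dual of $X=\Perf A$ is $\Perf A^{\op}$, which we regard as the category of
perfect complexes of left modules. The evaluation is the derived tensor product
over $A$, and the coevaluation is the bimodule $A$. Hence $\Dim X$ is the
Hochschild complex
$$\HH(X)=A\otimes^{\rm L}_{A\otimes A^{\op}}A\ ,$$
and $\rho_X$ induces the identity of $A/[A,A]$ in degree zero.

A morphism $u:X\to Y$, with right adjoint $g$, induces the usual map $\HH(u)$.
In terms of traces of endomorphisms it is the composite
\begin{equation}\label{HHu}
\Tr({\rm Id}_X)\longrightarrow\Tr(gu)\simeq\Tr(ug)\longrightarrow\Tr({\rm Id}_Y)
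\end{equation}
given by the unit and the counit \cite[\S\S2, 4]{HSS}. It is $\Dim u$ when $u$
is an equivalence. It commutes with the Chern character $\ch:K_0\to\HH_0$, which
sends $e_iA$ to the class of $e_i$.

\subsection{Comparison functors}
Connective $K$-theory is lax symmetric monoidal \cite{BGT}. So $R=K(k)$ is a
commutative ring spectrum, and there is a lax symmetric monoidal functor
$$K:\T\longrightarrow\Mod_R\ .$$

\begin{De}
A morphism of $\T$ is a \emph{comparison functor} if it induces an isomorphism
on $K_0$.
\end{De}

The basic example is induction $\Perf E\to\Perf A$. The next result is
essentially in \cite{Ke}.

\begin{Prop}\label{additive}
Every homomorphism $K_0(X)\to K_0(Y)$ comes from a morphism of $\T$. If $u$ is a
comparison functor, then $K(u)$ and $\HH(u)$ are equivalences.
\end{Prop}
\pf Let $X=\Perf A$ and $Y=\Perf B$, and let $e'_j$ be the idempotents of $B$.
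The algebra $A^{\op}\otimes B$ is split and has finite global dimension.
Therefore the Euler characteristics of the complexes $e_iMe'_j$ form a system of
integral coordinates for the class of a perfect complex of bimodules $M$. They
are also the coordinates of the image of $e_iA$ in $K_0(B)$, in the basis of
simple modules. This shows that
$$K_0(A^{\op}\otimes B)\cong\Hom(K_0(X),K_0(Y))\ ,$$
and proves the first assertion. By the additivity theorems for $K$-theory and
for Hochschild homology, the homotopy classes of the maps induced by $M$ depend
only on its class in this group. So a morphism which inverts $u$ on $K_0$ also
inverts $K(u)$ and $\HH(u)$. \fin

\begin{Co}\label{monoidal}
The $R$-module $K(\Perf A)$ is free on the classes of the modules $e_iA$. The
homology of $\HH(\Perf A)$ is $E$, in degree zero. The functor
$K:\T\to\Mod_R$ is symmetric monoidal.
\end{Co}
\pf The last assertion says that the natural map
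$K(X)\otimes_RK(Y)\to K(X\otimes Y)$ is an equivalence. Proposition
\ref{additive}, applied to induction, reduces all three assertions to the case
of products of copies of $k$, where they are clear. \fin

On endomorphisms of the unit, $K$ induces the canonical map $V\mapsto[V]$ from
perfect complexes over $k$ to the space $\Omega^\infty R$. By \ref{first} (iii)
we obtain an identification
\begin{equation}\label{ident}
\Dim K(X)=[\HH(X)]\ ,
\end{equation}
which is natural for equivalences of $\T$ and compatible with $\rho$.

Since $\Omega^\infty R$ is an infinite loop space, its fundamental group at any
point is identified with $K_1(k)=k^\times$, compatibly with conjugation by
paths. So every loop has a \emph{class} in $k^\times$. The class of the loop
given by an automorphism of a vector space is its determinant.

\subsection{Opposite categories}\label{opp}
Passing to the opposite is a strict involution on dg categories, compatible with
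tensor products and with Morita equivalences. It gives a symmetric monoidal
action of the group $C_2$ of order two on $\T$. The functor $\Hom_A(-,A)$
identifies $(\Perf A)^{\op}$ with $\Perf A^{\op}$. So $X^{\op}$ and $X^\vee$ are
the same object. They have different functorialities: a morphism $u:X\to Y$
gives
$$u^{\op}:X^{\op}\to Y^{\op}\qquad\text{and}\qquad u^t:Y^\vee\to X^\vee\ .$$
On $\End(\one)$ the action is the linear duality $V\mapsto V^\vee$. By
\ref{first} (iii) there is an isomorphism
$$\mu_X:\HH(X^{\op})\longrightarrow\HH(X)^\vee\ .$$
The second half of the next lemma is a form of Shklyarov's Riemann--Roch formula
\cite{Sh}. We write $\chi(y,x)$ for the Euler characteristic of the complex of
morphisms from $y$ to $x$.

\begin{Le}\label{mukai}
Let $u:X\to Y$ have right adjoint $g$. The isomorphisms $\mu$ identify
$\HH(g^{\op})$ with the linear transpose of $\HH(u)$. For an object $x$ of
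$X^{\op}$ and an object $y$ of $X$, one has $\mu_X(\ch x)(\ch y)=\chi(y,x)$.
\end{Le}
\pf Passing to opposites reverses natural transformations. Thus $g^{\op}$ is
left adjoint to $u^{\op}$. Its unit is the opposite of the counit of $(u,g)$,
and its counit is the opposite of the unit. So the composite (\ref{HHu}) for
$g^{\op}$ is the opposite of the composite (\ref{HHu}) for $u$. On endomorphisms
of the unit this means the linear transpose. For the second assertion, take for
$u$ the functor $\Perf k\to X$ which sends $k$ to $y$. Then $g=\Hom(y,-)$, and
$\HH(g^{\op})$ sends $\ch x$ to $\chi(y,x)$. \fin

A category and its opposite have the same $K$-theory. This identification is
coherent and multiplicative, because $K$-theory is the initial lax symmetric
monoidal additive invariant \cite{BGT}. Therefore $C_2$ acts on the ring $R$, by
the automorphism $\psi$ which linear duality induces, and the symmetric monoidal
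functor $K:\T\to\Mod_R$ is equivariant. Duality sends an invertible matrix to
its inverse transpose, so $\psi$ acts on $K_1(k)$ by inversion.

\section{The defect of a comparison functor}\label{defect}

Let $u:X\to Y$ be a comparison functor. By Proposition \ref{additive} and
(\ref{ident}), it gives two paths from $[\HH(X)]$ to $[\HH(Y)]$ in
$\Omega^\infty R$, namely
$$p(u)=\Dim K(u)\ ,\qquad q(u)=[\HH(u)]\ .$$

\begin{De}
The \emph{defect} $d(u)\in k^\times$ is the class of the loop
$q(u)^{-1}\circ p(u)$.
\end{De}

In any loop, replacing $q(u)$ by $p(u)$ multiplies the class by $d(u)$.

\begin{Prop}\label{formal}
The defect is multiplicative under composition. It depends only on the map
induced on $K_0$. The defect of an equivalence is $1$.
\end{Prop}
\pf Both $p$ and $q$ are compatible with composition. By Corollary
\ref{monoidal}, the $R$-module $K(X)$ is free on classes in $K_0(X)$, and the
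homology of $\HH(X)$ is spanned by their Chern characters. So $K_0(u)$
determines $K(u)$ and $\HH(u)$ up to homotopy. If $u$ is an equivalence, then
$\HH(u)=\Dim u$, and the naturality of (\ref{ident}) gives $p(u)=q(u)$. \fin

\begin{Prop}\label{indep}
If $K_0(X)$ has rank $n\geq3$, then all comparison functors from $X$ to $Y$ have
the same defect.
\end{Prop}
\pf Suppose first that $X=Y=\Perf k^n$. By Propositions \ref{additive} and
\ref{formal}, the defect is a homomorphism ${\rm GL}_n(\Z)\to k^\times$. The
group ${\rm SL}_n(\Z)$ is perfect for $n\geq3$, so it lies in the kernel. A
transposition also lies in the kernel, because it is induced by an equivalence.
Hence the homomorphism is trivial.

In general, choose comparison functors $a:\Perf k^n\to X$ and
$b:Y\to\Perf k^n$. For every comparison functor $u:X\to Y$, the first case gives
$d(b)d(u)d(a)=1$. \fin

\begin{De}
If $n\geq3$, let $\delta(A)$ be the defect of any comparison functor
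$\Perf k^n\to\Perf A$. If $n\leq2$, put $\delta(A)=\delta(A\times k^3)$.
\end{De}

\begin{Co}\label{ratio}
If $n\geq3$, every comparison functor $\Perf A\to\Perf B$ has defect
$\delta(B)/\delta(A)$. For all $n$, the scalar $\delta(A)$ is invariant under
derived equivalences, and $\delta(k^n)=1$.
\end{Co}
\pf Compose with a comparison functor $\Perf k^n\to\Perf A$, and use Proposition
\ref{formal}. \fin

\section{A comparison theorem}

We compare $A$ with $A^{\op}$ in two ways, by transposing a functor and by
taking its opposite. Replacing $A$ by $A\times k^3$ does not change $\det C$, so
we may assume that $n\geq3$ in the proofs. Let
$$u:\Perf E\to\Perf A$$
be induction. Its defect is $\delta(A)$.

\begin{Prop}\label{transpose}
In $k^\times$, one has $\delta(A^{\op})=\det C\cdot\delta(A)$.
\end{Prop}
\pf Put $X=\Perf E$ and $Y=\Perf A$. The isomorphism
$(M\otimes_EA)\otimes_AN\cong M\otimes_EN$ shows that the transpose $u^t$ is the
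restriction of left modules from $A$ to $E$. It sends the basis of simple
modules to a basis of $K_0$, so it is a comparison functor. By Corollary
\ref{ratio}, its defect is $\delta(A^{\op})^{-1}$.

The functor $K$ is symmetric monoidal, so $K(u^t)$ is the transpose of the
equivalence $K(u)$. By (\ref{rho}), the loop
$$\rho_X^{-1}\circ p(u^t)\circ\rho_Y\circ p(u)$$
has class $1$. On the other hand, the loop
$$\rho_X^{-1}\circ q(u^t)\circ\rho_Y\circ q(u)$$
is given by the linear automorphism
$$E=\HH_0(E)\to\HH_0(A)=\HH_0(A^{\op})\to\HH_0(E^{\op})=E\ .$$
The first map sends $e_i$ to its class in $A/[A,A]$, which is the Chern
character of the left module $Ae_i$. The second map sends this to the Chern
character of the restriction of $Ae_i$, which is $\sum_jC_{ji}e_j$. So the
second loop has class $\det C$. Comparing the two loops gives
$$1=d(u^t)\,d(u)\,\det C=\delta(A^{\op})^{-1}\,\delta(A)\,\det C\ .$$
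\fin

\begin{Prop}\label{opposite}
In $k^\times$, one has $\delta(A)^{-1}=\det C\cdot\delta(A^{\op})$.
\end{Prop}
\pf Apply $\psi$ to the loop $q(u)^{-1}\circ p(u)$. The result has class
$\delta(A)^{-1}$. We compute it in a second way, identifying the ends of the
paths by means of $\mu$.

Since $K$ is equivariant, \ref{first} (iii) gives $\psi(p(u))=p(u^{\op})$. The
path $\psi(q(u))$ is given by the inverse of the transpose of $\HH(u)$. By Lemma
\ref{mukai}, this means that $\psi(q(u))^{-1}=q(g^{\op})$, where the right
adjoint $g$ is the restriction of right modules from $A$ to $E$. So our loop is
$q(g^{\op})\circ p(u^{\op})$, and its class is
$$d(u^{\op})\cdot\det\HH_0\big((gu)^{\op}\big)\ .$$
The first factor is $\delta(A^{\op})$. The functor $gu$ sends the $i$-th simple
$E$-module to the restriction of $e_iA$, which contains the $j$-th simple module
$C_{ij}$ times. So the second factor is $\det C$. \fin

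\begin{Th}\label{main}
Let $A$ be a split finite dimensional algebra of finite global dimension over a
field of characteristic different from two. Then $\delta(A)=\pm1$ and
$$\det C=\delta(A)\,\delta(A^{\op})\ .$$
If $A$ is derived equivalent to $A^{\op}$, then $\det C=1$.
\end{Th}
\pf We know that $\det C=\pm1$, and these two values are distinct in $k$.
Propositions \ref{transpose} and \ref{opposite} give
$\delta(A)^{-1}=(\det C)^2\delta(A)=\delta(A)$. So $\delta(A)=\pm1$, and the
formula follows from either proposition. If $A$ is derived equivalent to
$A^{\op}$, then $\delta(A)=\delta(A^{\op})$ by Corollary \ref{ratio}, and
Proposition \ref{transpose} gives $\det C=1$. \fin

The last assertion uses neither Section \ref{opp} nor Proposition
\ref{opposite}. They serve to show that $\delta$ is a sign, which allows
dualities that are only semilinear.

\begin{Co}
Let $\sigma$ be an automorphism of $k$, and let $A^\sigma$ be obtained from $A$
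by base change along $\sigma$. If $A^{\op}$ is derived equivalent to $A^\sigma$,
then $\det C=1$. In particular, the Cartan determinant conjecture holds for
complex algebras with a conjugate-linear anti-automorphism.
\end{Co}
\pf By transport of structure, $\delta(A^\sigma)=\sigma(\delta(A))$. This equals
$\delta(A)$, because $\delta(A)=\pm1$. \fin

\noindent\textsc{Remark.} In a recollement of derived categories of split
algebras of finite global dimension, the matrix of $\chi$ is block triangular,
and the Cartan determinant is multiplicative, see \cite{QH}. So the conjecture
holds for every algebra obtained, by repeated recollements of this kind, from
self-dual algebras and from the classes listed in the introduction.

\section{The case of an ordered field}\label{ordered}

We return to an algebra with involution, and to the notation $\pi$, $f$, $S$ of
Section \ref{inv}. Induction from $E$ is now compatible with the involutions.
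Over an ordered field, this turns the congruence of Theorem \ref{eight} into an
equality.

We use the homotopy fixed point theorem \cite{BKSO}. For a field $k$ of
characteristic different from two and of finite virtual $2$-cohomological
dimension, it says that the map $\GW(k)\to K(k)^{hC_2}$ from the
Grothendieck--Witt spectrum is a $2$-adic equivalence.

\begin{Le}\label{detect}
Let $k$ be real closed. Two non-degenerate symmetric bilinear forms with the
same class in $\pi_0(R^{hC_2})$ have the same signature.
\end{Le}
\pf By the theorem just quoted, their difference vanishes in $\pi_0(\GW(k)/2^m)$
for every $m$. So it is divisible by every power of two in $\GW_0(k)\cong\Z^2$,
and it is zero. \fin

\begin{Th}\label{real}
Let $A$ be a basic split algebra of finite global dimension, with an involution,
over a field which can be ordered. Then the signature of the Cartan form is $f$.
If the involution fixes each $e_i$, the Cartan matrix is positive definite.
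\end{Th}
\pf Since $A$ is split, extending the field changes neither $S$ nor the global
dimension. So we may assume that $k$ is real closed.

The involution is an isomorphism $A\to A^{\op}$ which is inverse to its own
opposite. It makes $\Perf A$ an object of the symmetric monoidal
$\infty$-category $\T^{hC_2}$ of homotopy fixed points. The structural
equivalence
$$D:\Perf A\longrightarrow(\Perf A)^{\op}$$
sends $e_iA$ to $e_{\pi i}A$. This object is dualizable, because the underlying
object of $\T$ is. Its dimension is a point of $\End(\one)^{hC_2}$, that is, a
perfect complex over $k$ with a non-degenerate symmetric form. The complex is
$\HH(\Perf A)$, and the form is $\mu\circ\HH(D)$. By Corollary \ref{monoidal},
the complex is equivalent to the vector space with basis $\ch(e_iA)$. By Lemma
\ref{mukai}, the form has entries
$$\chi(e_jA,\,e_{\pi i}A)=\dim e_{\pi i}Ae_j=S_{ij}\ .$$
The same computation for the algebra $E$ gives the permutation matrix of $\pi$.
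It is the sum of $f$ copies of $\langle1\rangle$ and of hyperbolic planes, so
its signature is $f$.

The inclusion of $E$ commutes with the involutions, so induction is a morphism
$u$ of $\T^{hC_2}$. Apply the symmetric monoidal functor
$$K:\T^{hC_2}\longrightarrow(\Mod_R)^{hC_2}\ .$$
By Proposition \ref{additive}, $K(u)$ is an equivalence. Its source and target
therefore have the same dimension in $\pi_0(R^{hC_2})$. By \ref{first} (iii),
these dimensions are the classes of the two forms just computed. Lemma
\ref{detect} shows that $S$ has signature $f$. If $\pi=1$, then $S=C$ and $f=n$.
\fin

\end{document}
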